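\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}
\usepackage[letterpaper,margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fM}{\widehat{\mathfrak{M}}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\renewcommand{\i}{\sqrt{-1}}
\DeclareMathOperator{\ALG}{ALG}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}

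\begin{document}
\title{Non-negative Ricci curvature on ALG$^*$ manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, apart from one exceptional family of groups, which four-dimensional ALG$^*$ ends occur on complete manifolds with non-negative Ricci curvature. The only obstruction is a linear function invariant under the group at infinity. In particular, the ends used for ALG$^*_\nu$ gravitational instantons occur for every $\nu$, although hyperk\"ahler metrics exist only for $\nu\le4$. The main step is a gluing construction which combines Atiyah--Hitchin spaces of opposite orientations with Schwarzschild and Taub--NUT spaces.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This paper concerns complete $4$-manifolds with non-negative Ricci curvature whose end is modeled on the Ricci-flat geometry called $\ALG^*$. We use the definitions of Chen--Viaclovsky--Zhang \cite{CVZ}. For $\nu\in\ZZ_+$, let $\Nil^3_\nu$ be the quotient of $\RR^3$ by the maps sending $(\theta_1,\theta_2,\theta_3)$ to
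\[
(\theta_1+2\pi,\theta_2,\theta_3),\qquad(\theta_1,\theta_2+2\pi,\theta_3+2\pi\theta_1),\qquad(\theta_1,\theta_2,\theta_3+4\pi^2/\nu).
\]

\begin{definition}[Model space]
Given $\kappa_0\in\RR$ and $L>0$, put $V=\kappa_0+\frac{\nu}{2\pi}\log r$ and $\Theta=\frac\nu{2\pi}(d\theta_3-\theta_2d\theta_1)$. For $R$ with $V(R)>1$, the model space is $\fM_\nu(R)=(R,\infty)\times\Nil^3_\nu$ with the metric
\begin{equation}\label{e:model}
g_{\kappa_0,L}=L^2\big(V(dr^2+r^2d\theta_1^2+d\theta_2^2)+V^{-1}\Theta^2\big).
\end{equation}
\end{definition}

\begin{definition}[$\ALG^*_\nu$-$\Gamma$ manifold]
Let $\Gamma$ be a finite group of isometries acting freely on $\fM_\nu(R)$. A complete $4$-manifold $(X,g)$ is an $\ALG^*_\nu$-$\Gamma$ manifold of order $\fn>0$, with parameters $\kappa_0$ and $L$, if the complement of a compact set can be identified with $\fM_\nu(R)/\Gamma$ so that $|\nabla^k(g-g_{\kappa_0,L})|=O((rV^{1/2})^{-k-\fn})$ for all $k\geq0$.
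\end{definition}

As an application of their Fredholm theory, Chen--Viaclovsky--Zhang proved that $\Ric\ge0$ is impossible when $\Gamma$ is trivial \cite[Corollary~1.4]{CVZ}. Examples with $\Ric=0$ are the $\ALG^*_\nu$ gravitational instantons constructed by Hein \cite{Hein}. These are hyperk\"ahler $\ALG^*_{2\nu}$-$\ZZ_2$ manifolds, with $\ZZ_2$ generated by
\[
\iota(\theta_1,\theta_2,\theta_3)=(\theta_1+\pi,-\theta_2,-\theta_3).
\]
Chen--Viaclovsky proved that they exist exactly when $1\le\nu\le4$ \cite[Theorem~A]{CV}. For the place of these ends among hyperk\"ahler and Ricci-flat ends, see \cite{SZ,LZ}. We know of no earlier work deciding which pairs $(\nu,\Gamma)$ occur with $\Ric\ge0$, even for $\Gamma=\langle\iota\rangle$.

The group $\Gamma$ acts on the variable $z=re^{\i\theta_1}$ through a subgroup $\overline\Gamma\subset \mathrm{O}(2)$; see Section~\ref{s:model}. We call $\Gamma$ \emph{exceptional} if $\overline\Gamma\cong\ZZ_2\times\ZZ_2$ and the elements lying over $-\Id$ reverse $d\theta_2$. Our main result is the following.

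\begin{theorem}\label{t:main}
Let $\nu\in\ZZ_+$, and let $\Gamma$ be a finite group acting freely and isometrically on $\fM_\nu(R)$.
\begin{enumerate}
\item If $\overline\Gamma$ fixes a non-zero vector, then no $\ALG^*_\nu$-$\Gamma$ manifold has $\Ric\ge0$.
\item Suppose that $\overline\Gamma$ fixes no non-zero vector and that $\Gamma$ is not exceptional. Then for all $\kappa_0$, $L$ and $\fn$, there is an $\ALG^*_\nu$-$\Gamma$ manifold of order $\fn$, with parameters $\kappa_0$ and $L$, which has $\Ric\ge0$. For suitable $\kappa_0$, its metric can be taken equal to $g_{\kappa_0,L}$ outside a compact set.
\end{enumerate}
\end{theorem}

Part (1) is a small extension of the argument in \cite{CVZ}. The new content is the converse in part (2), which puts no condition on $\nu$. The answer is complete for groups acting on $z$ by rotations, and these include all groups preserving the hyperk\"ahler structure of the model.

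\begin{corollary}\label{c:main}
If $\overline\Gamma\subset\mathrm{SO}(2)$, then an $\ALG^*_\nu$-$\Gamma$ manifold with $\Ric\ge0$ exists if and only if $\overline\Gamma$ is non-trivial. In particular, for every $\nu\ge1$ there is a complete manifold with $\Ric\ge0$ which is isometric, outside a compact set, to an end $\fM_{2\nu}(R)/\iota$.
\end{corollary}

Our method does not decide the exceptional groups; see Remark~\ref{r:exc}. The metrics we construct are not Ricci-flat.

The case $\Gamma=\langle\iota\rangle$ is the hardest. Its asymptotic cone has angle $\pi$, and each step of our construction decreases the cone angle. We must therefore start from a filling which does strictly better than the flat orbifold $(\RR^2\times T^2)/\pm1$.

\begin{theorem}\label{t:angle}
There is a compact $4$-manifold with $\Ric>0$ whose boundary is the torus bundle with monodromy $-\Id$, and whose metric near the boundary is locally
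\[
dt^2+a_1(t)^2d\vartheta^2+a_2(t)^2dx^2+a_3(t)^2dy^2,\qquad a_1'>\pi,\quad a_2'>0,\quad a_3'>0 .
\]
Here $t$ increases outwards, $\vartheta\in\RR/\ZZ$ is the base coordinate, and the $y$-lines are closed.
\end{theorem}

This is proved in Section~\ref{s:angle}. We put Atiyah--Hitchin spaces, which have negative mass, at the two singular points of $(\RR^2\times S^1)/\pm1$ with opposite orientations, and we put a Schwarzschild space between them. Their repulsion opens the cone angle at second order. A distant Taub--NUT space provides the room to make the Ricci curvature positive. In Section~\ref{s:degree}, we use the excess angle to produce any degree.

Several ingredients come from earlier work. Gluing ALF spaces into a collapsed circle bundle follows Foscolo \cite{Foscolo}, and inserting Ooguri--Vafa metrics into a torus fibration follows Gross--Wilson \cite{GW}. Bubbles of opposite orientations were studied by Brendle--Kapouleas \cite{BK}. Ricci-positive surgery on collapsed circle bundles goes back to Anderson \cite{Anderson} and Sha--Yang \cite{SY}; see also \cite{BNS}. We also use conformal deformations in the manner of Ehrlich \cite{Ehrlich}, Perelman's gluing theorem \cite{Perelman}, and the periodic Schwarzschild metric of Myers \cite{Myers} and Korotkin--Nicolai \cite{KN}.

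\section{ALG$^*$ model space}\label{s:model}
Our sign convention is $\Delta=\Div\nabla$. Estimates of the form $O(\cdot)$ for tensors include the corresponding scale-invariant estimates for derivatives. On collapsed regions they are taken on the universal cover of the fibers.

\subsection{Torus-invariant metrics}
Consider a torus bundle over a domain in the $\zeta$-plane, with a metric given locally by
\begin{equation}\label{e:T2}
g=g_B+\frac{\rho}{\Ima\tau}|d\xi_3+\tau\, d\xi_2|^2,\qquad g_B=e^{2\phi}|d\zeta|^2,\quad(\xi_2,\xi_3)\in\RR^2/\ZZ^2 .
\end{equation}
Here $\phi$, $\rho$ and $\tau$ depend only on $\zeta$. Let $g_H$ be the hyperbolic metric on the upper half-plane, and let $\mathcal T$ be the tension field of $\tau$. The Ricci tensor has no mixed part. Its vertical eigenvalues and its horizontal part are
\begin{equation}\label{e:RicT2}
-\frac{\Delta\rho\pm|\rho\,\mathcal T+d\tau(\nabla\rho)|_{g_H}}{2\rho}
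\qquad\text{and}\qquad
K_Bg_B-\frac{\nabla^2\rho}{\rho}+\frac{d\rho^2}{2\rho^2}-\frac12\tau^*g_H ,
\end{equation}
respectively; see for example \cite[Section~2]{Ozuch}.

Suppose that $\phi,\rho,\Ima\tau$ depend only on $t=\log|\zeta|$, and that $\Rea\tau+\frac n{2\pi}\arg\zeta$ is constant. We then call a level set of $t$ a \emph{round slice}. Let $a_1$ be the length of its base circle, and put $\beta=\p_t\log a_1$, so that $2\pi\beta$ is the cone angle. The principal curvatures of the slice are $2\pi/a_1$ times
\begin{equation}\label{e:II}
\beta,\qquad\tfrac12\p_t\log(\rho\Ima\tau),\qquad\tfrac12\p_t\log(\rho/\Ima\tau).
\end{equation}

\subsection{Quotients}
An isometry of \eqref{e:model} preserves $r$ and the three principal directions of the level sets of $r$. It therefore preserves each of $d\theta_1,d\theta_2,\Theta$ up to sign. Since $d\Theta=\frac\nu{2\pi}d\theta_1\wedge d\theta_2$, the product of the three signs is $1$. This defines the homomorphism $\Gamma\to\mathrm O(2)$. Let $K$ be its kernel, let $\Gamma_0$ be the preimage of $\mathrm{SO}(2)$, and put $m=|\Gamma_0/K|$.

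\begin{lemma}\label{l:type}
The metric on $\fM_\nu(R)/\Gamma_0$ has the form \eqref{e:T2} with $\zeta=z^m$, $\rho$ constant, and
\[
\tau=\frac{\i n}{2\pi}\log\zeta+\mathrm{const},\qquad e^{2\phi}=\mathrm{const}\cdot|\zeta|^{2/m-2}\Ima\tau
\]
for some $n\in\ZZ_+$. The linear monodromy is a sign $\epsilon$ times a unipotent matrix, and $m$ is even if $\epsilon=-1$.

If $\Gamma\ne\Gamma_0$, then after a rotation $\Gamma/\Gamma_0$ covers $\zeta\mapsto\bar\zeta$, and $n$ is even. Over each real ray, it acts by a glide reflection of a rectangular torus, along $\xi_2$ or along $\xi_3$. The two glide directions agree exactly when $\epsilon=1$.
\end{lemma}
\begin{proof}
An element of $K$ reversing $d\theta_2$ would have a fixed point on each torus $\{z=\mathrm{const}\}$. So $K$ acts on these tori by translations. The quotient by $K$ is a circle bundle over $\{r>R\}\times\RR/l_2\ZZ$, on whose fibers $\Theta$ has some period $l_3$. Locally $\Theta=d\theta_3'+\frac\nu{2\pi}\theta_1d\theta_2$. This gives \eqref{e:T2} with $\Ima\tau=l_2V/l_3$ and $n=\nu l_2/(ml_3)$, which is an integer because the monodromy preserves the lattice. The sign $\epsilon$ is the action on $d\theta_2$ of a generator of $\Gamma_0/K$.

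A reflection reverses exactly one of $d\theta_2,\Theta$. Over its fixed rays, it is a free orientation-reversing involution of a flat torus, hence a glide reflection of a rectangular torus. Thus $\Rea\tau$ is an integer on both rays, and $n$ is even. Finally, the product of two adjacent reflections generates $\Gamma_0/K$.
\end{proof}

We call $(m,n,\epsilon)$, together with the glide directions if there are any, the \emph{type} of the end. Note that $\overline\Gamma$ fixes a non-zero vector exactly when $m=1$. The group $\Gamma$ is exceptional exactly when $m=2$, $\epsilon=-1$ and $\Gamma\neq\Gamma_0$.

\begin{remark}\label{r:trans}
Two round slices of the same type, with the same $a_1,\rho,\tau$, may still differ in the translation part of the monodromy or in the position of the glide axes. They are identified by a fiberwise translation which varies along the base. Under this identification, the metrics differ by $O(\operatorname{diam}(\text{fiber})/a_1)$.
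\end{remark}

\section{Deformations of ALF spaces}\label{s:ALF}
\subsection{Circle-invariant metrics}
Let $\theta$ be a connection on a circle bundle over a $3$-manifold with metric $h$. Put $w=*_hd\theta$ and $g=Vh+V^{-1}\theta^2$. The Ricci curvature of a unit vertical vector is $\sigma/V$, and the horizontal part of $\Ric_g$ is $\mathcal H$, where
\begin{equation}\label{e:RicS1}
\sigma=\frac{\Delta V}{2V}-\frac{|dV|^2-|w|^2}{2V^2},\qquad \mathcal H=\Ric_h-\sigma h-\frac{dV^2-w^2}{2V^2}.
\end{equation}
The mixed part is a multiple of $*_hd(V^{-2}w)$. Gibbons--Hawking metrics are the case where $h$ is flat and $w=\pm dV$.

Write $\Ric'$ for the linearized Ricci operator, and $\odot$ for the symmetric product. Let $h_0$ be flat, with Hodge star $*$, and let $a,b,a',b'$ be harmonic functions. For a function $v$ and a symmetric tensor $k$, consider
\begin{equation}\label{e:ansatz}
\begin{aligned}
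V&=1+\ep(a+b)+\ep^2(2ab+a'+b'+v),\\
*d\theta&=\ep\, d(a-b)+\ep^2\big(2b\,da-2a\,db+d(a'-b')\big),\\
h&=h_0+\ep^2k .
\end{aligned}
\end{equation}
The second line is co-closed. Substitute into \eqref{e:RicS1}, using $\Delta(ab)=2\langle da,db\rangle$ and $d(b\,da-a\,db)=-2da\wedge db$. The result is $\Ric_g=\ep^2S+O(\ep^3)$, where $S$ has no mixed part and
\begin{equation}\label{e:S}
S^{\rm vert}=\tfrac12\Delta v,\qquad S^{\rm hor}=\Ric'(k)-\tfrac12(\Delta v)h_0-2\,da\odot db .
\end{equation}
The pair $(v,k)=(2\varphi,-4\varphi h_0)$ is the conformal variation $-2\varphi g$. It contributes
\[
\mathcal L\varphi\equiv\Ric'(-2\varphi g)=2\nabla^2\varphi+(\Delta\varphi)g .
\]
On flat $\RR^3\times S^1$, the eigenvalues of $\mathcal L(r^{1/2})$ are at least $\frac14r^{-3/2}$.

On $\RR^3$, put $g^\perp=h_0-dr^2$. For a function $u(r)$ and a linear function $\ell$, direct computation gives
\begin{align}
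\Ric'(-2ug^\perp)&=r^{-1}(ru)''(2dr^2+g^\perp)+2r^{-2}(ru)'g^\perp,\label{e:rad}\\
\Ric'(-2\ell r^{-1}h_0)&=2\,d(r^{-1})\odot d\ell-3\ell r^{-3}g^\perp.\label{e:dip}
\end{align}

\subsection{The cores}
We use the following Ricci-flat spaces, which we call \emph{cores}. In each, $\theta$ has period $4\pi$.
\begin{itemize}
\item Taub--NUT space, which is the Gibbons--Hawking metric with $V=1+1/r$.
\item The Atiyah--Hitchin manifold and its double cover. Up to exponentially small errors, their ends are the Gibbons--Hawking metrics with $V=1-4/r$ and $V=1-2/r$, respectively, divided by an involution which covers $-\Id$ and reverses $\theta$; see \cite{AH,GM} and \cite[Section~3]{Foscolo}.
\item Schwarzschild space, with $V=\frac{r+1}{r-1}$, $h=dr^2+(r^2-1)g_{S^2}$ and $w=0$. It is smooth for period $8\pi$, so with our period it has cone angle $\pi$ along the bolt $\{r=1\}$.
\end{itemize}

On Taub--NUT space, let $\kappa_*$ be the variation of the metric given by
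\begin{equation}\label{e:kstar}
\dot V=x_1+\frac{2x_1}r,\qquad *d\dot\theta=-dx_1+2x_1\,d(r^{-1})-\frac{2dx_1}r,\qquad\dot h=-\frac{2x_1}rh_0,
\end{equation}
with $\dot\theta=O(r)$, cut off near the center. Take the terms linear in $b$ in \eqref{e:ansatz}, with $a=1/r$ and $b=x_1$. Then \eqref{e:dip} gives
\begin{equation}\label{e:kstarRic}
\Ric'(\kappa_*)=-3x_1r^{-3}g^\perp+O(r^{-3}).
\end{equation}

\begin{lemma}\label{l:core}
Let $G$ be the metric of a core.
\begin{enumerate}
\item There is a function $\varphi$, equal to $r^{1/2}+\mathrm{const}$ for large $r$, with $\mathcal L\varphi\ge c(1+r)^{-3/2}G$ for some $c>0$. On Schwarzschild space it can be chosen to depend only on $r$.
\item On Taub--NUT space, there are a constant $\Lambda\geq3$ and a tensor $\kappa=\kappa_*-\Lambda g^\perp+O(r^{-1/2})$ with $\Ric'(\kappa)\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $R$ be large. Let $\eta(r)$ be non-decreasing, zero for $r\le R$, positive for $r>R$, and equal to $1$ for $r\ge2R$. The compact domain $\{r\le R+2\}$ carries a function $F$ without critical points. For large $N$, we have $\mathcal L(e^{NF})>0$ there. Cutting off $e^{NF}$ gives a function $\psi$, supported in this domain, with $\mathcal L\psi>0$ on $\{r\le R+1\}$.

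For (1), let $\varphi_0$ vanish for $r\le R$ and satisfy $\varphi_0'=\frac12\eta r^{-1/2}$. The term containing $\eta'$ in $\mathcal L\varphi_0$ is non-negative, so $\mathcal L\varphi_0\ge c\eta r^{-3/2}G$. Take $\varphi=\varphi_0+t\psi$ with $t>0$ small. In the Schwarzschild case, work on the smooth space and average over its isometry group.

For (2), let $\varphi_1$ and $u$ vanish for $r\le R$, with $\varphi_1'=\eta r^{-3/2}$ and $(ru)''=2\eta r^{-3/2}$. Put $\kappa_1=-2\varphi_1G-2ug^\perp$. Again the term containing $\eta'$ is non-negative. By \eqref{e:rad}, on the flat model the other terms of $\Ric'(\kappa_1)$ are
\[
\eta r^{-5/2}\operatorname{diag}(\tfrac32,\tfrac92,\tfrac92,\tfrac12)+2r^{-2}(ru)'g^\perp,
\]
where the entries refer to the radial, spherical and fiber directions. Since $\eta$ is non-decreasing, $u$, $ru'$ and $r^2u''$ are bounded by $C\eta R^{-1/2}$. Replacing the flat model by $G$ therefore causes an error of at most $C\eta R^{-1/2}r^{-3}$, which is absorbed when $R$ is large.

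Adding $-2t\psi G$ makes $\Ric'$ positive everywhere. Both $u$ and $(ru)'$ tend to the same positive limit at the rate $r^{-1/2}$. After adding a constant multiple of $G$ and rescaling, we have a tensor $-g^\perp+O(r^{-1/2})$ whose $\Ric'$ is positive and is at least $cr^{-5/2}G+cr^{-2}g^\perp$ for large $r$. By \eqref{e:kstarRic}, adding a large multiple of it to $\kappa_*$ gives $\kappa$.
\end{proof}

\subsection{Corners}
Second fundamental forms of boundaries are taken with respect to the outward normal, so that a Euclidean ball has positive ones.

\begin{lemma}\label{l:corner}
Let $M_1,M_2$ have $\Ric\ge0$. Suppose that two compact boundary components are identified by an isometry, and that the sum of their second fundamental forms is positive definite. Then $M_1\cup M_2$ has a smooth metric with $\Ric\ge0$ which is unchanged outside a small collar.
\end{lemma}
\begin{proof}
For $\Ric>0$ this is Perelman's theorem \cite[Section~4]{Perelman}, \cite[Theorem~2]{BWW}, whose proof is local near the boundary. In general, let $d$ be the distance to the boundary. Put $\chi=\exp(-1/(d_0-d))$ for $d<d_0$, and $\chi=0$ otherwise. For small $d_0$ we have $\chi''\gg|\chi'|$. So for small $t>0$, multiplying both metrics by $e^{-2t\chi}$ makes $\Ric>0$ on $\{d<d_0\}$ and preserves the other hypotheses.
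\end{proof}

\section{A filling with cone angle greater than $\pi$}\label{s:angle}
\subsection{The configuration}
Let $B=\RR^2\times\RR/\ZZ$, with flat metric $h_0$ and coordinates $(z,x_3)$, where $z=x_1+\i x_2$. Its Green's function is
\[
\mathcal G=\frac1{|x|}+\sum_{j\ne0}\Big(\frac1{|x-je_3|}-\frac1{|j|}\Big)
=\mathrm{const}-2\log|z|+4\sum_{j\ge1}K_0(2\pi j|z|)\cos(2\pi jx_3),
\]
where $K_0$ is the modified Bessel function. For $s\in(0,\frac12)$ and $D\ge10$, choose points and charges as follows.
\[
\begin{array}{c|c|c|l}
&\text{position}&(q^+,q^-)&\text{core}\\\hline
p_0&(0,0,0)&(-4,0)&\text{Atiyah--Hitchin}\\
p_1&(0,0,\frac12)&(0,-2)&\text{its double cover, with $\theta$ reversed}\\
p_2,p_3&(0,0,\pm s)&(1,1)&\text{Schwarzschild}\\
p_4,p_5&(\pm D,0,\frac12)&(1,0)&\text{Taub--NUT}
\end{array}
\]
Put $a=\sum q_i^+\mathcal G(\cdot-p_i)$ and $b=\sum q_i^-\mathcal G(\cdot-p_i)$. These functions, and everything constructed from them below, are invariant under the three coordinate reflections. Both total charges vanish, so $a=O(|z|^{-2})$, while $b$ decays exponentially.

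Near $p_i$, we center the coordinates at $p_i$ and write
\[
a=q_i^+/r+a_i+\tilde a,\qquad b=q_i^-/r+b_i+\tilde b .
\]
Here $a_i,b_i$ are constants, and $\tilde a,\tilde b$ are harmonic functions vanishing at $p_i$, with linear parts $\ell_a,\ell_b$. Define
\[
I=\sum q_i^+b_i=\sum q_i^-a_i .
\]

\begin{lemma}\label{l:config}
For each $D$, one can choose $s$ so that $I\le-12\log2$ and the following hold.
\begin{enumerate}
\item At $p_0$ and $p_1$, we have $\ell_a=\ell_b=0$.
\item At $p_2$ and $p_3$, the function $\ell_a=-\ell_b$ is a multiple of $x_3$.
\item At $p_4$ and $p_5$, we have $\ell_b=fx_1$ and $\ell_b=-fx_1$, respectively, where $0<f\le Ce^{-D}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement (1) follows from symmetry. Next,
\[
b(z,\tfrac12)=8\sum_{j\ge1}K_0(2\pi j|z|)\big((-1)^j\cos(2\pi js)-1\big).
\]
All the coefficients are non-positive, and the first is negative. Since $K_0$ is positive and decreasing, this proves (3), and also $b(p_4)<0$.

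On the axis, $\mathcal G(0,t)=-\Psi(t)-\Psi(1-t)-2\gamma_E\equiv\gamma(t)$, where $\Psi$ is the digamma function and $\gamma_E$ is Euler's constant. The function $\gamma$ is convex on $(0,1)$, with minimum $\gamma(\frac12)=4\log2$. The duplication formula for $\Psi$ gives $2\gamma(2s)=\gamma(s)+\gamma(\frac12-s)-4\log2$. Hence
\begin{align*}
I&=8\gamma(\tfrac12)-8\gamma(s)-4\gamma(\tfrac12-s)+2\gamma(2s)+2b(p_4)\\
&\le28\log2-7\gamma(s)-3\gamma(\tfrac12-s)\le-12\log2 .
\end{align*}
Moreover, $I\to-\infty$ at both ends of $(0,\frac12)$. Choose $s$ to maximize $I$. Since $dI/ds=2\p_3(\tilde a+\tilde b)(p_2)$, and the other first derivatives vanish by symmetry, we obtain (2).
\end{proof}

\subsection{The linear problem}
Define local tensors
\[
k_0=k_1=0,\qquad k_2=k_3=-r^{-2}g^\perp,\qquad k_i=-2\ell_br^{-1}h_0\quad(i=4,5).
\]
Put $\Lambda_i=\Lambda f$ for $i=4,5$, and $\Lambda_i=0$ otherwise. Put $e_i=1$ for $i=2,3$, and $e_i=0$ otherwise.

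\begin{proposition}\label{p:linear}
For $D$ sufficiently large, there are constants $A,\lambda>0$ and $\mu<0$, and a pair $(v,k)$ on $B\setminus\{p_i\}$, with the following properties.
\begin{enumerate}
\item The tensor $S$ in \eqref{e:S} is positive definite. It is at least $cr^{-3/2}$ near each $p_i$, and at least $c|z|^{-3}$ near infinity.
\item Near $p_i$, up to a constant and a constant tensor,
\[
v=e_iAf/r+2\lambda r^{1/2}+O(r),\qquad k=k_i-\Lambda_ig^\perp-4\lambda r^{1/2}h_0+O(r^{3/4}).
\]
\item Near infinity, up to errors $O(|z|^{-2})$,
\[
v=c_0+\frac{4Af}{|z|},\qquad k=\Big(c_1-\frac\mu\pi\log|z|+\frac{c_2}{|z|}\Big)|dz|^2-\frac{8Af}{|z|}dx_3^2 .
\]
\end{enumerate}
\end{proposition}
\begin{proof}
\textbf{Step 1.} We construct a divergence-free tensor $T$ joining $p_4$ to $p_5$. The tensor $-3\ell_br^{-3}dr^2$ is divergence-free. Let $\chi(r)$ equal $1$ for $r\le1$ and $0$ for $r\ge2$, with $\chi'<0$ in between. On $\RR^3$, let $T_0$ be the sum of the two tensors $-3\chi\ell_br^{-3}dr^2$ centered at $p_4$ and $p_5$, and put $Y=\Div T_0$ away from these points. Each component $Y_j$ is smooth, and is odd in $x_j$ about the midpoint of $p_4p_5$. Therefore
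\[
T_0+\sum_j\Big(\int_{x_j}^\infty Y_j\,dx_j\Big)dx_j^2
\]
is compactly supported and divergence-free away from the two points. Let $T$ be the sum of its translates by $\ZZ e_3$, and put $S_0=(\tr T)h_0-T$.

Near $p_4$ we have $Y_1=-3f\chi'x_1^2r^{-4}\ge0$. It follows that
\[
S_0=f\omega(x_2,x_3)(dx_2^2+dx_3^2)\qquad\text{for }|x_1|\le D-2,
\]
where $\omega\ge0$ is independent of $D$, and $\omega\geq\omega_0>0$ for $|x_2|\le1$. The rest of the support of $S_0$ lies in the set $\Omega=\{|z\mp D|\le4\}$. Near $p_4$ and $p_5$, we have $S_0=-3\ell_br^{-3}g^\perp+O(f)$. Elsewhere in $\Omega$, we have $S_0=O(f)$. These bounds are uniform in $D$.

\textbf{Step 2.} We solve \eqref{e:S} with $v=0$ and $S=S_0$. Let $\chi_i$ be cutoff functions at the points $p_i$ with small disjoint supports, where $\chi_4,\chi_5$ have radius $1/4$. Put
\[
E=2\,da\odot db+S_0-\Ric'\Big(\sum\chi_ik_i\Big).
\]
By Lemma~\ref{l:config}, \eqref{e:rad} and \eqref{e:dip}, we have $E=O(1/r)$ at every $p_i$. Also, $E$ decays exponentially at infinity. Each of the three terms of $E$ satisfies the Bianchi identity away from the $p_i$. Hence $\Div(E-\frac12(\tr E)h_0)=0$ as a distribution on $B$.

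The convolution $k'=\frac1{2\pi}\mathcal G*E$ satisfies the same identity, so $\Ric'(k')=-\frac12\Delta k'=E$. Since $E\in L^p$ for all $p<3$, elliptic regularity and rescaled interior estimates give $k'=k'(p_i)+O(r^{3/4})$. The tensor $k^{(1)}=k'+\sum\chi_ik_i$ is the required solution.

Pairing the Bianchi identity with $x_1\p_1$ and $x_2\p_2$, and using the reflections, gives $\int_BE=\mu_0|dz|^2$ with $2\mu_0=\int_B\tr E$. The reflections also remove the dipole terms at infinity, so
\[
k^{(1)}=\Big(\mathrm{const}-\frac{\mu_0}\pi\log|z|\Big)|dz|^2+O(|z|^{-2}).
\]
To compute $\mu_0$, remove a ball of radius $\delta$ about each $p_i$. By Green's formula,
\[
\int\langle da,db\rangle=4\pi\sum q_i^+q_i^-/\delta+4\pi I+o(1).
\]
The function $\tr\Ric'(\chi_ik_i)$ is a divergence. By homogeneity, its integral is a multiple of $1/\delta$ for $i=2,3$, and is $O(\delta)$ for $i=4,5$. The terms in $1/\delta$ cancel because $E$ is integrable. Thus
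\begin{equation}\label{e:mu}
\mu_0=4\pi I+\tfrac12\textstyle\int_B\tr S_0=4\pi I+O(fD).
\end{equation}

\textbf{Step 3.} We spread the positivity of $S_0$ over all of $B$. Choose $C_0$, independent of $D$, so that
\[
S_0+\Ric'\Big(-\sum\chi_i\Lambda_ig^\perp\Big)\ge-C_0f\qquad\text{on }\Omega .
\]
This is possible because $\Ric'(-g^\perp)=r^{-2}g^\perp$ and $\Lambda\ge3$. Put
\[
U=\sum_\pm\log\big(1+\sqrt{1+|z\mp D|^2}\big),\qquad\sigma=Af\Delta U=Af\sum_\pm(1+|z\mp D|^2)^{-3/2}.
\]
Then $U=2\log|z|+2/|z|+O(|z|^{-2})$ at infinity. Fix $A$, independent of $D$, so that $\sigma\ge2C_0f$ on $\Omega$.

For large $D$, there is a function $H(z)$, even in $x_1$ and $x_2$ and supported in $\{|x_1|\le D-5,\ |x_2|\le1\}$, with
\[
0\le H\le f\omega_0,\qquad|\nabla H|\le Cf,\qquad\textstyle\int H=8\pi Af .
\]
Let $\psi=4Af\log|z|+O(|z|^{-2})$ be its Newtonian potential. Put $\varrho=\psi-2AfU$ and
\[
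v^{(2)}=2AfU+Af\big(\mathcal G(\cdot-p_2)+\mathcal G(\cdot-p_3)\big),\qquad k^{(2)}=-2NAfU|dz|^2+2\varrho\,dx_3^2 .
\]
This pair adds $\sigma$ to $S^{\rm vert}$, and it adds
\[
(N-1)\sigma|dz|^2-\nabla^2\varrho+(\sigma-H)dx_3^2
\]
to $S^{\rm hor}$. The logarithms cancel in $\varrho$, so $|\nabla^2\varrho|\le CfD^4(D+|z|)^{-3}$. We can therefore choose $N=O(D^4)$ with $(N-2)\sigma\ge|\nabla^2\varrho|$. The term $-H\,dx_3^2$ is absorbed by $S_0$. Consequently, the pair
\[
\Big(v^{(2)},\ k^{(1)}+k^{(2)}-\sum\chi_i\Lambda_ig^\perp\Big)
\]
has $S\ge\sigma/2$ everywhere. Its coefficient $\mu$ at infinity is $\mu_0+4\pi NAf$. By \eqref{e:mu} and Lemma~\ref{l:config}, this is negative for large $D$.

Fix such a $D$. Finally, add $\lambda\sum\chi_i(2r^{1/2},-4r^{1/2}h_0)$ to the pair. This contributes at least $\frac14\lambda r^{-3/2}$ near each $p_i$. For small $\lambda$, the errors from the cutoffs are absorbed by $\sigma/4$.
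\end{proof}

\subsection{Gluing}
\begin{proof}[Proof of Theorem~\ref{t:angle}]
Fix the data of Proposition~\ref{p:linear}, and let $\ep\to0$. Put $r_*=\ep^{1/5}$ and $R_*=\ep^{-3/2}$.

\textbf{Step 1. The outer metric.} In \eqref{e:ansatz}, take
\[
a'=\sum(e_iI-2q_i^+b_i)\mathcal G(\cdot-p_i),\qquad b'=\sum(e_iI-2q_i^-a_i)\mathcal G(\cdot-p_i).
\]
Both have total charge zero. With this choice, the $\ep^2$ term of $d\theta$ has no flux at any $p_i$. So $d\theta$ is the curvature of a connection of period $4\pi\ep$ on a circle bundle over $B\setminus\{p_i\}$.

The flux through a large torus $\{|z|=\mathrm{const}\}$ vanishes. By symmetry, so does the flux through half of it. Hence the $x_3$-circles at $z$ and $-z$ have the same holonomy, and $x\mapsto-x$ lifts to a map reversing $\theta$. The lift is unique up to a constant rotation. Near $p_0$ it is the involution of the Atiyah--Hitchin end, so it is an involution. All constructions below are made invariant under it, and we pass to the quotient.

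Let $g^{\rm out}$ be the metric \eqref{e:ansatz} on the region where $|z|\le2R_*$ and the distance to the $p_i$ is at least $r_*$. The error $\Ric-\ep^2S$ is $O(\ep^3)$ on compact subsets of $B\setminus\{p_i\}$. It is $O(\ep^3r^{-5})$ near $p_i$, and
\[
O\big((\ep^3|z|^{-4}+\ep^4|z|^{-2})\log^2|z|\big)
\]
for large $|z|$. In each case it is small compared with $\ep^2S$. Thus $\Ric\ge c\ep^2r^{-3/2}$ near $p_i$, $\Ric\ge c\ep^2|z|^{-3}$ far out, and $\Ric>0$ throughout.

Near $p_i$, a linear change of coordinates $\Id+O(\ep^2)$ removes the constant tensor in $k$. Write $q^\pm=q_i^\pm$ and $M_i=\ep(q^++q^-)+\ep^2e_i(2I+Af)$. For $r\sim r_*$, and for a constant $V_i=1+O(\ep)$, we then have
\begin{equation}\label{e:local}
\begin{aligned}
V&=V_i+\frac{M_i}r+\ep(\tilde a+\tilde b)+2\ep^2\Big(\frac{q^+q^-}{r^2}+\frac{q^+\ell_b+q^-\ell_a}r+\lambda r^{1/2}\Big)+O(\ep^2r),\\
*d\theta&=\ep\,d\Big(\frac{q^+-q^-}r+\tilde a-\tilde b\Big)+2\ep^2\Big(\ell\,d(r^{-1})-\frac{d\ell}r\Big)+O(\ep^2),\\
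h&=h_0+\ep^2\big(k_i-\Lambda_ig^\perp-4\lambda r^{1/2}h_0\big)+O(\ep^2r^{3/4}),
\end{aligned}
\end{equation}
where $\ell=q^+\ell_b-q^-\ell_a$.

\textbf{Step 2. The inner metrics.} On $\{r\le2r_*\}$, we start from the following Ricci-flat metrics, in which $\theta$ has period $4\pi\ep$.
\begin{itemize}
\item At $p_0,p_1$, the rescaled core asymptotic to $V=V_i+M_i/r$ and $*d\theta=\ep(q^+-q^-)d(r^{-1})$.
\item At $p_2,p_3$, the Schwarzschild metric with $V=V_i\frac{r+M}{r-M}$ and $h=dr^2+(r^2-M^2)g_{S^2}$, where $2V_iM=M_i$. Its cone angle is $\pi+O(\ep)$.
\item At $p_4,p_5$, the Gibbons--Hawking metric with $V=V_i+\ep/r+\ep\tilde a$ and $*d\theta=dV$.
\end{itemize}
After division by $\ep^2$, each is locally within $O(\ep)$ of the corresponding core.

We next add the remaining terms of \eqref{e:local} which contain $\ell_a$ or $\ell_b$. At $p_0,p_1$ there are none. At $p_2,p_3$, add to $\theta$ the $1$-form of Lemma~\ref{l:twist}. The resulting Ricci curvature is $O(\ep^2)$.

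At $p_4$, these terms are $\ep^2f\kappa_*$ in the units of the core; compare \eqref{e:kstar}. We add $\ep^2f\kappa$ in those units, with $\kappa$ from Lemma~\ref{l:core}(2). This also produces the term $-\Lambda_ig^\perp$. The point $p_5$ is treated symmetrically. We have $\Ric'(\kappa)\ge0$ on the core, the perturbation has size $O(\ep(r+\ep))$, and the background is within $O(\ep)$ of the core. So the resulting Ricci curvature is at least $-C\ep^2/(r+\ep)$.

The parts of $\tilde a,\tilde b$ not yet used are harmonic and $O(r^2)$. Add them to $V$ and $\theta$ as in \eqref{e:local}, cut off at $r\sim C\ep$. This perturbation has size $O(\ep r^2)$ and solves the linearized equation on flat space. The background differs from flat space by $O(\ep/r)$. Hence the Ricci curvature changes by $O(\ep^2/r)$, and the same bound holds in the cutoff region.

Finally, multiply the metric by $1-2\lambda\ep^{5/2}\varphi$, where $\varphi$ is the function of Lemma~\ref{l:core}(1) on the core. The result $g_i$ satisfies
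\[
\Ric\ge c\lambda\ep^2(r+\ep)^{-3/2}-C\ep^2(r+\ep)^{-1}>0\qquad\text{for }r\le2r_* .
\]

\textbf{Step 3. Matching.} On $\{r_*\le r\le2r_*\}$, the curvature forms of $g_i$ and $g^{\rm out}$ have the same period, and they differ by $O(\ep^2+\ep^3r^{-4})$. We identify the bundles so that the connections differ by $O(\ep^2r+\ep^3r^{-3})$. Comparing Step~2 and Lemma~\ref{l:twist} with \eqref{e:local} then gives
\[
g_i-g^{\rm out}=O\big(\ep^2r^{3/4}+\ep^{5/2}r^{-1/2}+\ep^3r^{-3}\big)=O(\ep^2r^{3/4}).
\]
Interpolating with a cutoff function changes the Ricci curvature by $O(\ep^2r^{-5/4})=o(\ep^2r^{-3/2})$, so it remains positive. We remove the cone singularity along the Schwarzschild bolt by Lemma~\ref{l:cone}.

\textbf{Step 4. The boundary.} On $\{R_*\le|z|\le2R_*\}$, the metric $g^{\rm out}$ differs by $O(\ep|z|^{-2})$ from the metric which has a flat connection, $V=1+\ep^2v$ and $h=h_0+\ep^2k$, where $v,k$ are replaced by their expansions in Proposition~\ref{p:linear}(3). Since $\ep R_*^{-4}=o(\ep^2R_*^{-3})$, we can interpolate to this metric while keeping $\Ric>0$.

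The lengths in the $x_3$ and fiber directions are now proportional to $V^{1/2}(1-8\ep^2Af/|z|)^{1/2}$ and $V^{-1/2}$. Both increase with $|z|$, since each is $\mathrm{const}-2\ep^2Af/|z|$ to leading order. The cone angle is $2\pi-\ep^2\mu+o(\ep^2)$, which exceeds $2\pi$. In the quotient, the cone angle therefore exceeds $\pi$, and the monodromy is $-\Id$.
\end{proof}

\section{Changing the degree}\label{s:degree}
In this section, we fix a non-exceptional type with $m\ge2$. A quantity is \emph{negligible} if it is $O(\alpha^N)$ for every $N$ as $\alpha\to0$.

\subsection{Kasner ends}
The Kasner metric of exponent $\alpha$ is the Ricci-flat metric
\[
c_0^2r^{2\alpha^2-2\alpha}dr^2+c_1^2r^{2-2\alpha}d\vartheta^2+c_2^2r^{2\alpha}dx^2+c_3^2r^{2\alpha^2-2\alpha}dy^2,\qquad\vartheta\in\RR/\ZZ .
\]
We put it in the form \eqref{e:T2}, with the $y$-lines as the $\xi_3$-circles. Its slices are round, $\beta$ is proportional to $r^{-\alpha^2}$, $\Ima\tau$ is proportional to $r^{2\alpha-\alpha^2}$, and
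\begin{equation}\label{e:kasner}
\p_t\log\Ima\tau=\beta\,\frac{2\alpha-\alpha^2}{1-\alpha},\qquad\p_t\log\rho=\frac{\beta\alpha^2}{1-\alpha}.
\end{equation}

\begin{proposition}\label{p:kasner}
There is $\beta_0>1/m$ such that, for all small $\alpha$, there is a complete manifold $Y_\alpha$ with $\Ric\ge0$ whose end is a torus bundle with monodromy $\epsilon\Id$. For $r\ge2$, its metric differs from a Kasner metric of exponent $\alpha$ by $O(e^{-r})$. At $r=1$, this Kasner metric satisfies
\[
\beta_0\le\beta\le C,\qquad c\alpha\le\Ima\tau\le C,\qquad\operatorname{diam}(\text{\rm fiber})\le Ca_1 .
\]
All constants are independent of $\alpha$. If $\Gamma\ne\Gamma_0$, then $Y_\alpha$ has a free isometric involution which covers $\zeta\mapsto\bar\zeta$ on the end and has the prescribed glide directions.
\end{proposition}
\begin{proof}
Suppose first that $m=2$ and $\epsilon=-1$, so that $\Gamma=\Gamma_0$. Take the manifold of Theorem~\ref{t:angle}, and choose $\beta_0$ with $\pi<2\pi\beta_0<a_1'$. Attach a Kasner end with the same boundary metric and with $\beta=\beta_0$ at $r=1$. Its principal curvatures along the fibers are $O(\alpha)$, so Lemma~\ref{l:corner} applies for small $\alpha$.

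In the other cases, we use the periodic Schwarzschild metric \cite{Myers,KN} in Riemannian signature. In cylindrical coordinates on $\RR^3$, it is
\[
e^{2u}d\xi^2+e^{-2u}\big(e^{2k}(dr^2+dx_3^2)+r^2d\phi^2\big).
\]
Here $u$ is the renormalized sum of the Schwarzschild potentials of mass $M=\alpha/4$ centered at the points of $\frac12\ZZ$ on the axis. The function $k$ is determined by $k_r=r(u_r^2-u_3^2)$ and $k_3=2ru_ru_3$, and it vanishes on the axis between the horizons. By \cite[Theorems~2 and~3]{KN}, the metric is Ricci-flat, periodic in $x_3$, and regular on the axis. It closes smoothly at the horizons when $\xi$ has the appropriate period $T=8\pi M(1+O(M))$. We take $x_3\in\RR/\ZZ$.

Fourier expansion in $x_3$ gives $u=\alpha\log r+u_0$ and $k=\alpha^2\log r+k_0$ for $r\ge1$, up to exponentially small terms, with constants $u_0=O(M)$ and $k_0=O(M^2)$. So the end is Kasner, with $\xi$ and $x_3$ in the roles of $x$ and $y$. At $r=1$, we have $\beta\to1$ and $\Ima\tau\sim2\pi\alpha$ as $\alpha\to0$.

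The two maps sending $(x_1,x_2,x_3,\xi)$ to
\[
(x_1,-x_2,\tfrac12-x_3,\xi+\tfrac T2)\qquad\text{and}\qquad(-x_1,x_2,x_3+\tfrac12,-\xi)
\]
are commuting isometric involutions. They act freely, and each exchanges the two bolts. Their product is also free, since it acts antipodally on each bolt.

If $\epsilon=1$, take this manifold as $Y_\alpha$. The two involutions give the two possible glide directions. If $\epsilon=-1$ and $m\ge4$, take its quotient by the product of the involutions. Then $\beta\to\frac12>\frac1m$, and the residual involution has one glide of each direction.
\end{proof}

\subsection{Filling a slice of the model}
\begin{proposition}\label{p:fill}
For all small $\alpha$, there are numbers $y_\alpha$ and $Q_\alpha$ with
\[
c/\alpha\le y_\alpha\le C/\alpha,\qquad\log Q_\alpha\ge c\alpha^{-1}\log\alpha^{-1},
\]
and with the following property. Consider a model end of the fixed type whose boundary slice has $\Ima\tau=y_\alpha$ and $a_1/\sqrt\rho=Q_\alpha$. Let $X'$ be this end, or any manifold with $\Ric\ge0$ whose metric near the boundary is a negligible perturbation of it. Then one can attach a compact manifold to $\p X'$ so that the union has a metric with $\Ric\ge0$, unchanged on $X'$ outside a collar.
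\end{proposition}
\begin{proof}
\textbf{Step 1. Truncating $Y_\alpha$.} On the Kasner end, put $\ep=\frac12\p_t\log\Ima\tau$, $\delta=\ep^3$ and $\ell=\log(1/\delta)$. For $2\le r\le\alpha^{-3/\alpha}$, we have $\beta\ge\beta_0-o(1)$, and $\ep$ is comparable to $\alpha$. The product $\ep\Ima\tau$ tends to $0$ at the left endpoint of this interval and to $\infty$ at the right endpoint. So there is a slice on which
\begin{equation}\label{e:match}
\Ima\tau=\frac n{2\pi\ep}(1-2\ep\ell+2\ep^2\ell^2).
\end{equation}
We cut $Y_\alpha$ at this slice, and fix the corresponding $\ep$. On the slice, $r^{2\alpha}\ge c/\alpha$. Hence the logarithm of $a_1/\operatorname{diam}(\text{fiber})$ is at least $c\alpha^{-1}\log\alpha^{-1}$. The constructions below change this ratio by at most a power of $\alpha$. So the errors in Remark~\ref{r:trans} and Proposition~\ref{p:kasner} are negligible.

\textbf{Step 2. The transition region.} Let $k=1$ if $\Gamma=\Gamma_0$, and $k=2$ otherwise. Let $\zeta_j$ be the roots of $\zeta^k=-1$, and put
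\[
P=\{\delta\le|\zeta|\le\delta^{-1},\ |\zeta-\zeta_j|\ge\delta\text{ for all }j\},\qquad W=|\zeta|^{-2}+\sum_j|\zeta-\zeta_j|^{-2}.
\]
In this step, norms are taken in the metric $W|d\zeta|^2$, which has uniformly bounded geometry. With $a=\log|\zeta|$ and $b=\log|\zeta|-\frac1k\log|\zeta^k+1|$, define $\tau$ by
\[
\Ima\tau=\frac n{2\pi\ep}\big(1+\ep(a+b)+2\ep^2ab\big),\qquad d\Rea\tau=-\frac n{2\pi}*\big(d(a-b)+2\ep(b\,da-a\,db)\big).
\]
The second form is closed. Since $(a-b)(0)=0$ and $a(\zeta_j)=0$, its period is $0$ around the origin and $-n/k$ around each $\zeta_j$. We choose $\Rea\tau$ to agree with the Kasner value at $\zeta=\delta$. Together with the monodromy $\epsilon\Id$ around the origin, this defines a torus bundle over $P$.

The harmonic map equations for $\tau$ are $\sigma=0$ and $d(V^{-2}w)=0$ from Section~\ref{s:ALF}, with $V$ proportional to $\Ima\tau$ and $w$ proportional to $*d\Rea\tau$. The computation following \eqref{e:ansatz} therefore gives $\mathcal T=O(\ep^3\ell^2)$. Also, $|d\tau|_{g_H}=O(\ep)$.

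Choose constants with $1/m<\beta_1-2\beta_2<\beta_1<\beta_0$. Put $\eta=\ep^{5/2}$ and
\begin{gather*}
\varrho=20\ell\log|\zeta|-\log^2|\zeta|-\sum_j\big(\log|\zeta-\zeta_j|+2\ell\big)^2,\qquad\rho=\rho_0(1+\eta\varrho),\\
\phi=\phi_0+(\beta_1-1)\log|\zeta|-\beta_2\sum_j\log|\zeta-\zeta_j|+\ep\varrho .
\end{gather*}
Then $\Delta\varrho=-2$ and $\varrho=O(\ell^2)$, and the derivatives of $\varrho$ are $O(\ell)$. Apply \eqref{e:RicT2}. In the vertical part, the term $2\eta$ dominates $O(\ep^3\ell^2+\eta\ep\ell)$. In the horizontal part, the curvature term $2\ep$ dominates $O(\ep^2+\eta\ell)$. Thus the metric \eqref{e:T2} over $P$ satisfies
\begin{equation}\label{e:slack}
\Ric\ge c\eta\,We^{-2\phi}g .
\end{equation}

If $k=2$, the data are symmetric under conjugation, and $\Rea\tau$ equals the same integer on both real segments of $P$. So the involution of $Y_\alpha$ extends freely over $P$, with the same glide directions. In this case we pass to the quotient before gluing.

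\textbf{Step 3. The boundary components.} Each boundary component of the region over $P$ is a round slice up to an error $O(\ep^3\ell^2)=o(\eta)$. By \eqref{e:slack}, we may change the boundary metric by an amount $o(\eta)$, extend the change over a unit collar, and keep $\Ric>0$. This changes the scale-invariant second fundamental form by $o(\eta)$. So it suffices to match the round slices up to negligible errors, and to verify the hypothesis of Lemma~\ref{l:corner} with a margin of at least $\eta$. By \eqref{e:II}, we need the following: the values of $\p_t\log\Ima\tau$ agree up to $o(\eta)$, while $\beta$ and $\p_t\log\rho$ are larger on the inner side.

At $|\zeta|=\delta$, the values of $\Ima\tau$ match by \eqref{e:match}. We choose $\phi_0$ and $\rho_0$ to match $a_1$ and $\rho$. On the side of $P$,
\[
\p_t\log\Ima\tau=2\ep+O(\ep^3\ell^2),\qquad\beta=\beta_1+o(1),\qquad\p_t\log\rho=O(\eta\ell).
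\]
On the Kasner side, \eqref{e:kasner} gives $\p_t\log\rho\ge c\ep^2\gg\eta\ell$, and $\beta\ge\beta_0-o(1)$. So we can attach the truncated $Y_\alpha$.

At $|\zeta-\zeta_j|=\delta$, use $t=\log|\zeta-\zeta_j|$. On the side of $P$, up to the errors above,
\[
\p_t\Ima\tau=-\frac n{2\pi k},\qquad\beta=1-\beta_2+o(1),\qquad\p_t\log\rho\le-\eta\ell .
\]
Here we attach an Ooguri--Vafa metric. This is the Gibbons--Hawking metric of period $4\pi$ over $\{|z|\le d\}\times\RR/\ZZ$, whose potential is a constant plus the sum of $n/k$ translates of $\mathcal G$ with distinct poles on the axis. Choose the constant, the radius $d$ and the overall scale to match $\Ima\tau$, $a_1$ and $\rho$. Then $d\geq e^{c/\alpha}$, so the non-constant Fourier modes are negligible at the boundary. The potential is positive by the minimum principle. On this side, $\p_t\Ima\tau=-n/(2\pi k)$, $\beta=1+O(\ep)$, and $\rho$ is constant, as required.

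At $|\zeta|=\delta^{-1}$, the slice has the fixed type, and up to the errors above,
\[
\p_t\Ima\tau=\frac n{2\pi},\qquad\beta=\beta_1-k\beta_2+o(1),\qquad\p_t\log\rho\ge\eta\ell .
\]
Let $y_\alpha$ and $Q_\alpha$ be its values of $\Ima\tau$ and $a_1/\sqrt\rho$. They satisfy the stated bounds. By Lemma~\ref{l:type}, the model has $\p_t\Ima\tau=n/2\pi$, $\beta=1/m+O(\ep)$, and $\rho$ constant. After rescaling, we can therefore attach $X'$.
\end{proof}

\section{Applications}
\subsection{Non-existence}
\begin{proof}[Proof of Theorem~\ref{t:main}(1)]
We follow the proof of \cite[Corollary~1.4]{CVZ}. Let $x$ be a non-zero $\overline\Gamma$-invariant real linear function of $z$. It is harmonic on the model. Extend it smoothly to $X$, and choose $\mu$ with $\max(0,1-\fn)<\mu<1$. Then $\Delta x$ belongs to the weighted spaces $W^{k,2}_{\mu-2}$ of \cite{CVZ} for all $k$.

By \cite[Proposition~4.5(2)]{CVZ}, the cokernel of $\Delta:W^{k+2,2}_\mu\to W^{k,2}_{\mu-2}$ consists of the harmonic functions of weight $-\mu$. These vanish by the maximum principle. So there is a harmonic function $h=x+O((rV^{1/2})^\mu)$, with the corresponding derivative estimates \cite[Proposition~3.3]{CVZ}. It is not constant, and $|dh|\to0$ at infinity because $|dx|=O(V^{-1/2})$. If $\Ric\ge0$, then $|dh|^2$ is subharmonic by Bochner's formula, and hence vanishes. This is a contradiction.
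\end{proof}

\subsection{Existence}
\begin{proof}[Proof of Theorem~\ref{t:main}(2)]
By scaling, we may assume that $L=1$. On the slice $\{r=R\}$ of the model,
\begin{equation}\label{e:data}
\Ima\tau=\frac{l_2}{l_3}V(R),\qquad\frac{a_1}{\sqrt\rho}=\frac{2\pi RV(R)^{1/2}}{m\sqrt{l_2l_3}} .
\end{equation}
For small $\alpha$, we can choose $R$ and $\kappa_0$ so that these equal $y_\alpha$ and $Q_\alpha$. Proposition~\ref{p:fill} then gives a complete manifold with $\Ric\ge0$ which equals the model outside a compact set.

Now let $\kappa_0$ and $\fn$ be arbitrary. We work on the base $\{z\neq0\}\times\RR/l_2\ZZ$ of the quotient by $K$. Choose an integer $j>\fn$, and a finite set $Z\subset\{|z|=D\}$ on which $\Gamma/K$ acts freely. We require its projection to the $z$-plane, counted with multiplicity, to be invariant under the rotation of order $j$. For example, take the orbit of a generic set lying over a regular $j$-gon. The cardinality of $Z$ is fixed, and $D$ will be chosen below.

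Put $c_*=l_3/(2\pi l_2)$. For $p\in Z$, let $\mathcal G_p$ be the periodic Green's function with pole $l_3/(4\pi|x-p|)$, normalized so that $\mathcal G_p+c_*\log|z-z_p|$ tends to zero at infinity. Define
\[
H=\sum_{p\in Z}(\mathcal G_p+c_*\log r).
\]
Then $H=O(r^{-j})$ at infinity. For $r\le D/2$, up to exponentially small terms,
\[
H=c_*|Z|\log(r/D)+O((r/D)^j).
\]

Consider the Gibbons--Hawking metric with potential $V+H$. For $r>2D$, we use the model bundle, and add to its connection an equivariant primitive of $*dH$ which is $O(r^{-j})$. This bundle and connection extend over the complement of $Z$, because the periods of the curvature are integral. The metric closes smoothly over $Z$.

The region $\{r>2D\}$ carries the fundamental group of the complement of $Z$, so the action of $\Gamma/K$ extends as well. It is still free. Indeed, the points with non-trivial stabilizer in the base form radial lines which miss $Z$, and along each line the stabilizer rotates the fibers by the same angle as at infinity.

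The quotient is $\ALG^*_\nu$-$\Gamma$ of order $\fn$, with parameter $\kappa_0$. For $r\ll D$, it is close to a model of the same type, except that $n$ is replaced by $n+|Z|/m$. Apply Proposition~\ref{p:fill} to this new type. As in \eqref{e:data}, the numbers $y_\alpha,Q_\alpha$ determine a radius $R$, with $\log R\ge c\alpha^{-1}\log\alpha^{-1}$, and the required value $l_3y_\alpha/l_2$ of the potential there. Define $D$ by
\[
c_*|Z|\log(D/R)=\kappa_0+\frac\nu{2\pi}\log R-\frac{l_3}{l_2}y_\alpha .
\]
Since $y_\alpha=O(1/\alpha)$, the ratio $R/D$ is negligible. The potential $V+H$ is superharmonic, is positive at $r=R$, and tends to infinity. So it is positive on $\{r\ge R\}$. Proposition~\ref{p:fill} now applies with $X'=\{r\ge R\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:main}]
A subgroup of $\mathrm{SO}(2)$ fixes a non-zero vector only if it is trivial, and a group with $\overline\Gamma\subset\mathrm{SO}(2)$ is never exceptional. For $\Gamma=\langle\iota\rangle$, we have $\overline\Gamma=\{\pm\Id\}$.
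\end{proof}

\begin{remark}\label{r:exc}
To treat the exceptional groups in this way, one would need the manifold of Theorem~\ref{t:angle} to have a free involution inducing glide reflections on the boundary. In our construction, such an involution would exchange $p_0$ and $p_1$ and preserve orientation. This is incompatible with the opposite orientations of the two cores. We do not know which exceptional groups occur.
\end{remark}

\appendix
\section{Computations on Schwarzschild space}
\subsection{A linearized solution}
Let $V=V_i\frac{r+M}{r-M}$ and $h=dr^2+(r^2-M^2)(d\vartheta^2+\sin^2\vartheta\,d\phi^2)$, with $V_i=1+O(\ep)$ and $M=\ep+O(\ep^2)$. Let $\ell_a=c\,r\cos\vartheta$.

\begin{lemma}\label{l:twist}
Put $\mathcal A=\ep cF\sin^2\vartheta\,d\phi$, where $F=r^2+4Mr+7M^2$. Adding $\mathcal A$ to the flat connection gives a metric with $|\Ric|\le C\ep^2$, uniformly up to the bolt. For $r\gg\ep$,
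\[
*d\mathcal A=2\ep\,d\ell_a+4\ep^2\big(r^{-1}d\ell_a-\ell_a\,d(r^{-1})\big)+O(\ep^3r^{-1}+\ep^3r^{-2}).
\]
\end{lemma}
\begin{proof}
We have
\[
w=*_hd\mathcal A=\ep c\Big(\frac{2F\cos\vartheta}{r^2-M^2}\,dr-F'\sin\vartheta\,d\vartheta\Big),
\]
which gives the expansion. With $x=r+M$, one finds
\[
V_i^2V^{-2}w=2\ep c\,d\big((x-3M+4M^3x^{-2})\cos\vartheta\big).
\]
So the mixed Ricci curvature vanishes. The other components are quadratic in $d\mathcal A$, whose norm is $O(\ep)$ up to the bolt.
\end{proof}

\subsection{Smoothing the bolt}
Near the bolt, the inner metric of Section~\ref{s:angle} has the form
\[
dt^2+u(t)^2(d\xi+\mathcal A)^2+v(t)^2g_{S^2},\qquad\xi\in\RR/2\pi\ZZ .
\]
Here $u$ is odd with $0<u'(0)<1$, $v$ is even and positive with $v''(0)>0$, and $\mathcal A$ is an even function of $t$ times $\sin^2\vartheta\,d\phi$.

\begin{lemma}\label{l:cone}
If such a metric has $\Ric\ge c>0$, then it can be changed near $t=0$ to a smooth metric with $\Ric>0$.
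\end{lemma}
\begin{proof}
Fix a cutoff function $\chi$, equal to $1$ near $0$ and supported where $u',v'\ge0$. Replace $u$ by
\[
\tilde u=u+(1-u'(0))\,\chi(t)\,\frac{\delta t}{\sqrt{\delta^2+t^2}} .
\]
This function is odd with $\tilde u'(0)=1$, so the new metric is smooth. Put $\mathcal K=-\tilde u''/\tilde u$. Up to terms containing $\mathcal A$, the Ricci curvatures in the $t$, $\xi$ and $S^2$ directions are
\[
\mathcal K-\frac{2v''}v,\qquad\mathcal K-\frac{2\tilde u'v'}{\tilde uv},\qquad\frac{1-v'^2}{v^2}-\frac{v''}v-\frac{\tilde u'v'}{\tilde uv}.
\]
The terms containing $\mathcal A$, including all off-diagonal terms, are $O(t)$ uniformly in $\delta$.

Let $\delta\to0$. For $t\le\delta^{2/3}$, we have $\mathcal K\ge c\delta^3(\delta^2+t^2)^{-5/2}-C$, which tends to infinity. Concavity of the added term gives $0\le\tilde u'/\tilde u\le u'/u+O(t)$. So the first two entries tend to infinity, and the third decreases by at most $o(1)$.

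For $t\ge\delta^{2/3}$, we have $\tilde u/u\to1$ and $\tilde u'-u'\to0$ uniformly, while $\mathcal K\ge-u''/u-o(1)$. So the Ricci tensor again decreases by at most $o(1)$.
\end{proof}

\end{document}
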